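# Max Min Feedback Vertex Set in time $5.6^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-space algorithm that decides in time $5.6^k n^{O(1)}$ whether a graph has an inclusion-minimal feedback vertex set of size at least $k$. The previous bound was $9.34^k n^{O(1)}$. The algorithm also counts the minimal feedback vertex sets of size exactly $k$. If #3-SAT has subexponential algorithms, a randomized variant reaches base $4.24$. We also base the known treewidth lower bound on $\mathrm{FPT}\ne\mathrm{W}[1]$ instead of the ETH, and give matching bounds for clique-width.

## 1. Previous work and new results

Graphs are simple and have $n$ vertices, and $O^*$ hides polynomial factors. Max Min FVS asks whether a graph $G=(V,E)$ has a minimal feedback vertex set (FVS) of size at least $k$.

Dublois et al. [3] gave a cubic kernel. Gaikwad et al. [2] claimed an $O^*(10^k)$ algorithm. Lampis, Melissinos and Vasilakis [1] showed that it is flawed and gave an $O^*(9.34^k)$ algorithm, which to our knowledge is still the fastest. A recent implicit representation of the minimal FVSs of size at most $k$ takes time $O^*(13^k)$ to build [4].

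The paper [1] also gives a $\mathrm{tw}^{O(\mathrm{tw})}n^{O(1)}$ algorithm and proves it optimal under the Exponential Time Hypothesis (ETH), even for the parameter vertex cover. It asks whether the same running time is possible for clique-width.

Subexponential algorithms for counting the solutions of fixed-width CNF formulas, which would refute the ETH, have recently been announced; see [5]. There are also recent bounds in terms of $n$ for other FVS problems [6, 7]. We know of no resulting bound in $k$ for Max Min FVS. Our main theorem is independent of these developments.

**Theorem 1.** There is a deterministic algorithm, using time $O^*(5.6^k)$ and polynomial space, that finds a minimal FVS of size at least $k$ or reports that none exists. The minimal FVSs of size exactly $k$ can be counted within the same bounds.

**Theorem 2.** Suppose that, for every $\varepsilon>0$, the satisfying assignments of an $N$-variable 3-CNF can be counted in time $O^*(2^{\varepsilon N})$. Then Max Min FVS has a bounded-error randomized $O^*(4.24^k)$ algorithm.

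**Theorem 3.**

(a) Given a clique-width expression with $w$ labels, Max Min FVS can be solved in time $2^{O(w^2)}n^{O(1)}$.

(b) Let $s$ be computable, nondecreasing and unbounded. Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no $O^*(2^{w^2/s(w)})$ algorithm given such an expression, and no $O^*(2^{w\log w/s(w)})$ algorithm given a path decomposition of width $w$.

Theorem 3 answers the clique-width question of [1] negatively, unless $\mathrm{FPT}=\mathrm{W}[1]$. It also weakens the hypothesis of their lower bound for treewidth, though not for vertex cover.

**Ideas and credit.** Theorem 1 has three ingredients.

1. We reduce "at least $k$" to "exactly $k$", so that every deletion can be charged to the budget. The exchange step comes from enumeration algorithms [10, 11].
2. We branch on a vertex of highest degree, as in [8, 9], until all undecided vertices have degree two. This base case, and the idea of crediting paths against forest components, come from [1].
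3. We solve the base case by inclusion–exclusion branching [12] and the matrix-tree theorem. One weight function pays for both phases.

## 2. Reduction to exact size

A *forest* is a vertex set inducing an acyclic graph. A forest $P$ *blocks* $x\notin P$ if $x$ has two neighbours in one component of $G[P]$. A blocked vertex stays blocked when the forest grows. A set $S$ is a minimal FVS exactly when $V\setminus S$ is a forest that blocks all of $S$, that is, a maximal forest.

Fix an order on $V$. Let $\mathcal Z$ consist of all suffixes of the ordered sets $N(v)\setminus\{v'\}$, for $v,v'\in V$. Thus $|\mathcal Z|=O(n^3)$.

**Lemma 4.** Suppose $G$ has a minimal FVS of size less than $k$. Then $G$ has a minimal FVS of size at least $k$ if and only if $G-Z$ has one of size exactly $k$ for some $Z\in\mathcal Z$.

*Proof.* For the "if" direction, extend the maximal forest of $G-Z$ greedily to a maximal forest of $G$. The $k$ blocked vertices stay blocked.

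Conversely, call a maximal forest of $G$ *big* if it omits fewer than $k$ vertices. Take a maximal forest that is not big. Order it as $v_1,\dots,v_m$ so that each vertex has at most one earlier neighbour, and put $P_i=\{v_1,\dots,v_i\}$. The set $P_0$ lies in a big forest and $P_m$ does not. Choose $i$ such that $P_{i-1}$ lies in a big forest $P$ but $P_i$ lies in none.

Let $M$ be $N(v_i)$ without the earlier neighbour of $v_i$, if there is one. Then $(P\setminus M)\cup\{v_i\}$ is a forest containing $P_i$. Extend it to a maximal forest of $G-M$. The vertices of $G-M$ that it omits lie in $V\setminus P$, so there are fewer than $k$ of them.

Now restore the vertices of $M$ in the fixed order, adding each to the forest if possible. The forest stays maximal in the current graph, and each step omits at most one more vertex. At the end we have a maximal forest of $G$ containing $P_i$, so it omits at least $k$ vertices. Hence at some step exactly $k$ are omitted. ∎

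From now on, a *solution* is a minimal FVS of size exactly $k$.

## 3. The algorithm

### States

A *state* is a pair $(F,X)$ of disjoint vertex sets. A solution $S$ is *consistent* with it if $X\subseteq S$ and $F\cap S=\emptyset$.

Put $H=G-X$. The *core* $K$ is obtained from $H$ by repeatedly removing a vertex outside $F$ of degree at most one. It is the largest induced subgraph of $H$ that contains $F$ and in which every vertex outside $F$ has degree at least two. It contains every cycle of $H$. Each component of $H-V(K)$ is a tree joined to $K$ by at most one edge.

A *branch vertex* is a vertex of $K-F$ with degree at least three in $K$. A state with no branch vertex is *terminal*.

A *piece* is a component $Q$ of $K-F$, and $e(Q)$ is the number of edges between $Q$ and $F$. A piece is *thick* if it contains a branch vertex, and *thin* otherwise. A thin piece is a path with $e(Q)=2$ or a cycle with $e(Q)=0$. A thick piece that is a tree has $e(Q)\ge3$.

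### The branching rule

In a nonterminal state, let $D$ be the largest $K$-degree of a branch vertex. Choose a branch vertex $v$ as follows.

- If $D\ge4$, take any one of degree $D$.
- If $D=3$, take a thick piece $Q$. If $e(Q)=0$, take any branch vertex of $Q$. Otherwise, following an edge from $F$ into $Q$ through vertices of degree two leads to a branch vertex, the *owner* of that edge. Fix one owner, and let $v$ be an owner farthest from it in $Q$.

The *keep child* is $(F\cup\{v\},X)$, and its core is $K$. The *delete child* is $(F,X\cup\{v\})$, and its core is obtained by pruning $K-v$. Every consistent solution is consistent with exactly one child, and $D$ never increases.

When we delete $v$, we record the set $N_v$ of its neighbours in $K$. In any state, a vertex of $H-F$ is *live* if its component in $H-F$ meets the core. For $x\in X$, let $\ell(x)$ be the number of live vertices in $N_x$. Both $H-F$ and the core only shrink, so $\ell(x)$ never increases.

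### Weights

Set
$$c=5.6,\quad q=0.4,\quad \lambda=qc=2.24,\quad \theta=1.1,\quad z_D=3.2^{1/D}.$$
Define
$$\gamma(0)=\gamma(1)=1,\quad \gamma(2)=1+q^2=1.16,\quad \gamma(3)=1+3q^2=1.48,$$
and $\gamma(i)=1+4q^2=1.64$ for $i\ge4$. Also put $u(0)=u(1)=1.34$, and for $e\ge2$ put
$$u(e)=1.79\cdot1.42^{e-2},\qquad t(e)=2.64\cdot1.42^{e-3}.$$

The *credit* $\mathrm{cr}(Q)$ of a piece with $e=e(Q)$ is given by this table.

| Piece | $D\ge4$ | $D=3$ |
|---|---|---|
| thin | $\lambda$ | $\lambda$ |
| thick, a tree | $\theta z_D^{\,e}$ | $t(e)$ |
| thick, with a cycle | $z_D^{\,e}$ | $u(e)$ |

In a terminal state every piece has credit $\lambda$. We have $z_4<1.34$, $z_4^2<1.79$, $\theta z_4^3<2.64$, $\theta z_4^2<\lambda$ and $u(2)<t(2)<\lambda$. These give three facts.

- **(C1)** Credits are at least $1$ and do not decrease when $D$ decreases.
- **(C2)** For $D\ge4$, every piece has credit at least $z_D^{\,e}$, and every tree piece at least $\theta z_D^{\,e}$.
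- **(C3)** For $D=3$, every piece has credit at least $u(e)$, and every tree piece at least $t(e)$. Moreover $u(e+1)\le1.42\,u(e)$.

Let $h$ be the number of components of $H$ that meet $F$, and put $\chi=|F|-|E(G[F])|-h$. The *weight* of the state is
$$W=\frac{c^{\,k-|X|}\;\lambda^{\chi}\;\prod_{x\in X}\gamma(\ell(x))}{\prod_Q \mathrm{cr}(Q)}.$$

The next two lemmas are proved in Sections 4 and 5.

**Lemma 5.** Let $(F,X)$ be terminal, let $F$ be a forest, and let $r$ be the cyclomatic number of $H$. A consistent solution exists only if $|X|+r=k$. If this equality holds, then $W\ge1$, and in time $O^*(W)$ and polynomial space we can count the consistent solutions and find one if there is one.

**Lemma 6.** The weights of the two children sum to at most the weight of their parent.

*Proof of Theorem 1.* To count solutions, explore the search tree depth first from $(\emptyset,\emptyset)$. Discard a state if $G[F]$ has a cycle or $W<1$. Apply Lemma 5 at the remaining terminal states and add up the results. The test $W<1$ takes polynomial time, since $W$ or $W^D$ is a rational number of polynomial length.

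No solution is lost. In the unpruned tree, a solution leads to a terminal state of weight at least $1$, and by Lemma 6 all ancestors of that state also have weight at least $1$.

The root has weight at most $c^k$. By Lemma 6, at most $c^k$ states survive at each depth, and the terminal weights sum to at most $c^k$. The depth is at most $n$, so the total time is $O^*(c^k)$.

For Max Min FVS, first compute any minimal FVS. If it has size at least $k$, return it. Otherwise run the search on every $G-Z$ with $Z\in\mathcal Z$ and apply Lemma 4. ∎

## 4. Terminal states: proof of Lemma 5

All pieces are thin. If there are $p$ of them, counting the vertices, edges and components of $K$ gives $r=p-\chi$. So when $|X|+r=k$,
$$W=q^{-r}\prod_{x\in X}\gamma(\ell(x))\ge1. \tag{1}$$

### Describing the solutions

Define a multigraph $\Gamma$ whose *edges* are the vertices in $U=V(K)\setminus F$. Each component of $G[F]$ becomes a node. A path piece with $i$ vertices becomes a path with $i$ edges between the nodes of its two attachments, which may coincide. A cycle piece becomes a separate cycle of the same length.

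For $B\subseteq U$, the graph $H-B$ is acyclic exactly when $\Gamma-B$ is. A minimal FVS of $H$ lies in the core. Hence the minimal FVSs of $H$ that avoid $F$ are the *cotrees* of $\Gamma$, meaning the complements of its maximal acyclic edge sets. Each cotree has size $r$.

It follows that a consistent solution requires $|X|+r=k$. In that case the consistent solutions are the sets $X\cup B$, where $B$ is a cotree and $V(H)\setminus B$ blocks every $x\in X$.

Let $B$ be a cotree. Each $b\in B$ is blocked and has degree two in $K$, so its two core neighbours are connected in $K-B$. Therefore two vertices of $K-B$ are connected in $K-B$ exactly when they are connected in $K$.

Fix $x\in X$. A cycle through $x$ with all other vertices in $H$ lay in the core when $x$ was deleted. So $x$ is blocked exactly when two vertices of $N_x$ are connected in $H-B$. If two of them lie in one component of $H-V(K)$, then $x$ is always blocked, and we call it *settled*.

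Otherwise, give each $y\in N_x\setminus X$ an *anchor*. The anchor is $y$ itself if $y\in K$. If $y\notin K$, it is the core vertex to which the tree containing $y$ is attached, when there is such a vertex. Say that an anchor *survives* if it is not in $B$. Counting anchors with multiplicity, we obtain:

> **(∗)** An unsettled $x$ is blocked exactly when some component of $K$ contains two surviving anchors of $x$.

At most $\ell(x)$ anchors of $x$ lie in $U$. The others lie in $F$ and always survive.

### Counting

For disjoint $I,O\subseteq U$ and $Y\subseteq X$, let $\mathrm{Count}(I,O,Y)$ be the number of cotrees $B$ with $I\subseteq B$ and $O\cap B=\emptyset$ for which all of $Y$ is blocked. We need $\mathrm{Count}(\emptyset,\emptyset,X)$.

Calls with $|I|>r$ have value zero and are never made. If $Y=\emptyset$, the answer is zero when $O$ contains a cycle or deleting $I$ splits a component of $\Gamma$. Otherwise we delete $I$, contract $O$, and apply Kirchhoff's matrix-tree theorem to each component.

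If $Y\ne\emptyset$, pick $x\in Y$. Call the elements of $U\setminus(I\cup O)$ *free*. A *cube* is a conjunction of conditions $a\in B$ or $a\notin B$ on free elements. Its *cost* is $q^i$, where $i$ is the number of conditions of the first kind.

**Claim.** Given $I$ and $O$, the indicator that $x$ is blocked is a signed sum of cube indicators of total cost at most $\gamma(\ell(x))$.

*Proof.* If $x$ is settled, or is blocked by its anchors in $F\cup O$ alone, use the empty cube. Otherwise, for each component $C$ of $K$, let $\Phi_C$ be the condition that at most one anchor in $C$ survives. Ignore the components for which $\Phi_C$ always holds. Let $n_C$ be the number of distinct free anchors in $C$, and put $\nu=\sum_C n_C\le\ell(x)$.

Suppose $\nu\le2$. The condition in (∗) is a monotone function of the survival of at most two elements. So it is identically false, or a single cube of cost $1$, or of the form $1-[a,b\in B]$. The last form has cost $1+q^2$ and occurs only if $\nu=2$.

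Suppose $\nu\ge3$. Write the indicator as $1-\prod_C[\Phi_C]$. Call a free anchor in $C$ *light* if $\Phi_C$ holds when it is the only surviving free anchor in $C$.

- If no anchor is light, then $\Phi_C$ is the single cube that puts all $n_C$ free anchors in $B$. This is always the case when $n_C=1$.
- Otherwise, take one cube for each light anchor $a$. It requires $a\notin B$ and puts the other free anchors of $C$ in $B$. Drop the condition $a\notin B$ from one of these cubes. The resulting cubes partition $\Phi_C$.

Thus $\Phi_C$ costs $q$ if $n_C=1$, and at most $n_Cq^{n_C-1}$ in general. Each of these costs is at most $2q<1$, and costs multiply over components.

For $\nu=3$, the product is at most $\max(3q^2,2q^2,q^3)=3q^2$. For $\nu\ge4$, it is at most $4q^3$ if there is one component, and at most $(2q)^2$ if there are several. ∎

Make one recursive call for each cube, extending $I$ and $O$ accordingly and removing $x$ from $Y$. The cubes of $\prod_C[\Phi_C]$ can be generated one at a time. They all add the same number of elements to $I$, so if $|I|$ would exceed $r$ they are all skipped at once.

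Give a call the weight $q^{|I|-r}\prod_{x\in Y}\gamma(\ell(x))$, which is at least $1$. By the claim, the weights of its subcalls sum to at most its own. By (1), there are at most $W$ calls at each depth, and the depth is at most $|X|$.

To find a solution, fix the elements of $U$ one at a time, keeping the count positive. ∎

## 5. The branching inequality: proof of Lemma 6

By (C1), we may compute the children's credits using the parent's $D$, since this can only overestimate their weights. Let $\rho_+$ and $\rho_-$ be the resulting weights of the keep child and the delete child, divided by $W$. We show that $\rho_++\rho_-\le1$.

### The effect of one step

Let $Q$ be the piece containing $v$. No other piece changes. A *side* is a component $R$ of $Q-v$. It has $m(R)\ge1$ edges to $v$ and $e(R)$ edges to $F$. If $R$ is a tree, then
$$m(R)+e(R)=2+\sum_{y\in R}(\deg_K y-2)\ge2.$$

A *leg* is a tree side with $m(R)=e(R)=1$, that is, a path of degree-two vertices leading from $v$ to $F$. All other sides are *proper*. In particular, a proper tree side with $m(R)=1$ has $e(R)\ge2$.

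Let $f$ be the number of legs plus the number of edges from $v$ to $F$. Summing over proper sides,
$$\sum m(R)=D-f,\qquad \sum e(R)=e(Q)-f.$$

**Keeping $v$.** Each leg becomes a thin piece. Each proper side becomes a piece $R^+$ with $e(R^+)=e(R)+m(R)$. The value $\chi$ increases by at most one minus the number of edges from $v$ to $F$. Hence
$$\rho_+\le\frac{\lambda^{1-f}\,\mathrm{cr}(Q)}{\prod_{R\text{ proper}}\mathrm{cr}(R^+)}. \tag{2}$$
If $e(Q)=0$, then $h$ increases by one, and this bound improves by a factor $\lambda$.

**Deleting $v$.** A tree side with $e(R)\le1$ is pruned completely, and we say that it *vanishes*. Every other side leaves one piece $R^-$, which is a tree if $R$ is. Moreover $e(R^-)=e(R)$, because each edge from $F$ into $R$ leads to a cycle of $R$ or to another edge to $F$.

The value $\chi$ does not increase. Neighbours of $v$ in $F$ or in vanishing sides are not live. With the sum and product taken over nonvanishing sides,
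$$\rho_-\le\frac{\gamma\left(\sum m(R)\right)\,\mathrm{cr}(Q)}{c\,\prod\mathrm{cr}(R^-)}. \tag{3}$$

### The case $D\ge4$

Write $z=z_D$, so that $\lambda/z^D=0.7$.

First suppose that $Q$ is a tree with no proper side. Then $f=e(Q)=D$, and
$$\rho_++\rho_-\le1.1\left(\frac{7.168}{2.24^D}+\frac{3.2}{5.6}\right)<0.95.$$

Otherwise, let $j$ be the number of proper tree sides with $e(R)=1$. Each of them has $m(R)\ge2$. From (2), (3) and (C2),
$$\rho_+\le0.7\,(z^2/\lambda)^f\,\theta^{-j},\qquad \rho_-\le\frac{\gamma(D-f-2j)\,z^{f+j}}{c}.$$
These bounds also hold when $Q$ is a tree. In that case $j=0$, and any proper side cancels the factor $\theta$ of $\mathrm{cr}(Q)$ in both children.

Define
$$T_g(f,j)=0.7\,(z^2/\lambda)^f\theta^{-j}+g\,z^{f+j}/c.$$
It suffices to prove $T_g\le1$ on the triangle $f,j\ge0$, $f+2j\le s$, for the three pairs
$$(g,s)=(1.16,\,D),\quad(1.48,\,D-3),\quad(1.64,\,D-4).$$

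The function $T_g$ is convex in the real variables $f$ and $j$, so we only need to check the corners. At the origin, $T_g(0,0)<0.993$. Next,
$$T_g(D,0)=\frac{7.168}{2.24^D}+\frac{3.2g}{5.6},\qquad T_g(0,D/2)=\frac{0.7}{1.1^{D/2}}+\frac{\sqrt{3.2}\,g}{5.6}.$$
Both expressions decrease with $D$. For $g=1.16$ and $D=4$, both are below $0.95$, which settles the first pair for every $D$. For $g=1.64$ and $D=9$, both are below $0.98$, which settles all pairs for $D\ge9$.

The remaining corner values, rounded up, are all below $1$:

| $D$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| $T_{1.48}(D-3,\,0)$ | .913 | .775 | .673 | .619 | .600 |
| $T_{1.48}(0,\,(D-3)/2)$ | .974 | .970 | .961 | .947 | .932 |
| $T_{1.64}(D-4,\,0)$ | .993 | .868 | .735 | .651 | .613 |
| $T_{1.64}(0,\,(D-4)/2)$ | .993 | .997 | .992 | .983 | .971 |

### The case $D=3$

Write $e=e(Q)$. If $e>0$, then $v$ is an owner, so $f\ge1$. Since $v$ is a farthest owner, shortest paths from the fixed owner to the other owners avoid $v$. So all owners other than $v$ lie in one side. The owner of an edge from $F$ to a proper side lies in that side. Hence **at most one proper side has an edge to $F$**.

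In each case below we bound $\rho_++\rho_-$ using (2), (3) and (C3).

**Case $f=3$.** Here $Q$ is a tree with $e=3$. The sum is at most $2.64(\lambda^{-2}+c^{-1})<0.998$.

**Case $f=2$.** There is one proper side. It has $m(R)=1$ and does not vanish. Use the bound $t$ if $Q$ is a tree, and $u$ otherwise. The sum is at most $1.42/\lambda+1.42^2/c<0.995$.

**Case $f=1$, one proper side.** This side has $m(R)=2$, so $Q$ has a cycle. If the side vanishes, then it is a tree and $e\in\{1,2\}$. The sum is then at most
$$\frac{u(e)}{t(e+1)}+\frac{u(e)}c,$$
which is below $0.961$ for $e=1$ and below $0.998$ for $e=2$. If the side does not vanish, the sum is at most
$$\frac{u(e)}{u(e+1)}+\frac{1.16\,u(e)}{c\,u(e-1)}.$$
For $e=1$ this is below $0.956$. For $e\ge2$ it is at most $1/1.42+1.16\cdot1.42/c<0.999$.

**Case $f=1$, two proper sides.** Both have $m(R)=1$, so neither vanishes. One of them has no edge to $F$ and therefore contains a cycle. The sum is at most
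$$\frac{u(e)}{u(e)\,u(1)}+\frac{1.16\,u(e)}{c\,u(e-1)\,u(0)}\le\frac{1+1.16\cdot1.42/c}{1.34}<0.966.$$

**Case $f=0$.** Here $e=0$, so $Q$ has a cycle and the improved form of (2) applies. The sum is at most
$$\frac{1.34}{\min\{u(3),\,u(2)u(1),\,u(1)^3\}}+\frac{1.48\cdot1.34}{c}<0.92.$$

This proves Lemma 6 and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

By Lemma 4, it suffices to detect a solution of size exactly $k$.

### Sampling terminal states

We adapt the sampling method of Becker, Bar-Yehuda and Geiger [13]. Start with $X=\emptyset$. Let $K$ be the 2-core of $G-X$, and let $F$ be its set of vertices of degree at least three. Output the terminal state $(F,X)$. If $F\neq\emptyset$ and $|X|<k$, add to $X$ a vertex $v$ of $K$, chosen with probability proportional to $\deg_Kv-2$, and repeat.

Fix a solution $S\supseteq X$. Then $S\setminus X$ lies in $K$. Put $k'=|S\setminus X|$ and $\omega=\sum_{v\in S\setminus X}(\deg_Kv-2)$. If $\omega=0$, then $S$ is consistent with the output state.

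Suppose $\omega>0$. Since $K-S$ is acyclic,
$$\sum_{v\in K}(\deg_Kv-2)=2(|E(K)|-|V(K)|)\le2(k'+\omega).$$
So the next vertex lies in $S$ with probability at least $\omega/(2k'+2\omega)$. If it does, $k'$ drops by one and $\omega$ drops by at least one.

By induction on $k'$, some output state is consistent with $S$ with probability at least
$$\min_{0\le i\le\min(k',\omega)}\ \prod_{j=1}^{i}\frac{j}{4j+2(k'-i)}.$$
The inductive step uses $\omega/(2k'+2\omega)\ge i/(2k'+2i)$ for $i\le\omega$.

Let $\alpha=2+\sqrt5<4.237$, so that $1-4/\alpha=\alpha^{-2}$. For $k'=k$ and $r=k-i$, the reciprocal of the product is $4^i\binom{i+r/2}{i}$. This is at most $\alpha^{k+2}$, because
$$\sum_{j\ge0}\binom{j+r/2}{j}(4/\alpha)^j=\alpha^{r+2}.$$
Thus $O(\alpha^k)$ runs suffice. It remains to test each output state in time $O^*(2^{\varepsilon k})$, for any fixed $\varepsilon>0$.

### Testing a state

We use the description in Section 4, with $N_x=N(x)$. We may assume that $F$ is a forest and $|X|+r=k$. Every vertex of $F$ has degree at least three in the 2-core, so $|F|\le2r$ and $p=r+\chi\le3k$.

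*Reducing to $O(k)$ elements.* In a consistent solution $X\cup B$, at most $2k$ anchors are needed to witness (∗). The cotree $B$ has at most one vertex in each piece. That vertex can be replaced by any vertex of the same piece that is not a witness.

Fix a constant $L$. For each piece $Q$, guess the integer part $i_Q$ of its number of witnesses divided by $L$. These integers sum to at most $2k/L$, so for large $L$ there are $O^*(2^{\varepsilon k/2})$ guesses. Let $U'$ contain the first $L(i_Q+1)$ vertices of each piece, or the whole piece if it is shorter.

Then $|U'|=O(k)$, and for a correct guess some solution has $B\subseteq U'$. The edges of $\Gamma$ outside $U'$ are acyclic. Contracting them gives a multigraph $\Gamma'$ of size $O(k)$.

*Parity counting.* We now use Cut&Count [14]. Give the elements of $U'$ independent uniform integer weights in $[0,2^b)$, where $2|U'|\le2^b=\Theta(k)$. If solutions exist, then by the Isolation Lemma [15] the one of minimum weight is unique with probability at least $1/2$.

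For each target weight, count modulo two the triples $(B,\sigma,Y)$ such that:

- $B\subseteq U'$ has size $r$ and the target weight;
- $\sigma$ is a 2-colouring of the nodes of $\Gamma'$ that is constant on each edge outside $B$ and has a prescribed value at one node of each component of $\Gamma'$;
- $Y$ is a set of unsettled vertices of $X$ for which the condition in (∗) fails.

For fixed $B$, the number of pairs $(\sigma,Y)$ is a power of two. It equals one exactly when $B$ is a cotree and all of $X$ is blocked.

The last two requirements are 3-CNF constraints on $O(k)$ variables. For the third, use the clause $x\notin Y\lor a\in B\lor a'\in B$ for each pair $a,a'$ of anchors of $x$ in one component.

The first requirement has a circuit with $O(k)$ gates. To see this, note that a balanced tree of adders sums $M$ numbers, whose largest possible values total $O(k)$, with $O(M\log(2+k/M))$ gates. So $O(k)$ gates count the chosen elements of each weight, and then of each dyadic interval of weights. The number of chosen elements whose weight has bit $j$ set is a sum of $2^{b-j-1}$ of these counts, and costs $O((j+1)k/2^j)$ gates. Combining the $b$ results costs $O(b^2)$ gates.

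Introducing one variable per gate gives a 3-CNF with $O(k)$ variables whose satisfying assignments correspond to the triples. By hypothesis we can count them in time $O^*(2^{\varepsilon k/2})$. Finally, choose $\varepsilon$ with $2^\varepsilon\alpha<4.24$. ∎

## 7. Proof of Theorem 3

### (a) The algorithm

Let $\beta(P)$ be the number of vertices blocked by $P$, or $-\infty$ if $P$ is not a forest. The largest minimal FVS has size $\max_P\beta(P)$.

The vertex set $A$ of a subexpression has at most $w$ label classes. Vertices in one class have the same neighbours outside $A$. A subfamily *represents* a family $\mathcal A$ of subsets of $A$ if, for every $R\subseteq V\setminus A$, it contains a set maximizing $\beta(P\cup R)$ over $P\in\mathcal A$.

At a disjoint union, the pairwise unions of representatives for all subsets of the two parts represent all subsets of $A$. So it suffices to shrink any family $\mathcal A$ to $2^{O(w^2)}$ representatives in time $O^*(|\mathcal A|\,2^{O(w^2)})$.

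For a set $I$ of classes, let $P^I$ be $G[P]$ with a new *hub* for each $i\in I$, adjacent to the vertices of $P$ in class $i$. Call $P$ *admissible* for $I$ if it meets every class in $I$ and $P^I$ is acyclic. Its *type* records:

- the number of its vertices in each class, capped at two;
- the pairs $(i,j)$, possibly with $i=j$, for which two distinct vertices of $P$ in classes $i$ and $j$ are connected in $P^I$.

Suppose $P\cup R$ is a forest. Let $I$ be the set of classes that meet $P$ and have a neighbour in $R$. Let $R^I$ be $G[R]$ together with the same hubs, each joined to the neighbours of its class in $R$.

There is no 4-cycle, so each class in $I$ has only one vertex in $P$ or only one neighbour in $R$. Hence $G[P\cup R]$ arises from $P^I\cup R^I$ by contracting one edge at each hub, without creating parallel edges. In particular, $P$ is admissible.

The same contractions apply to any admissible $P'$ of the same type. The type determines which hubs are connected in $P'^I$. Therefore $P'\cup R$ is a forest, and the connectivity relation $\sim$ on $R$ and the hubs is the same for $P'$ as for $P$.

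The type also determines which classes are connected to each hub and to each other. A vertex outside $A$ is adjacent to whole classes, so $P\cup R$ and $P'\cup R$ block the same vertices outside $A$.

The *context* consists of $I$, the partition of the hubs under $\sim$, and the following data for each class:

- whether two of its neighbours in $R$ are equivalent under $\sim$;
- which hubs are equivalent to one of its neighbours in $R$.

The vertices of $A$ blocked by $P'\cup R$ can be computed from $P'$ and the context. There are $2^{O(w^2)}$ possible pairs of context and type. For each pair, keep an admissible member of $\mathcal A$ of that type that maximizes the number of blocked vertices in $A$. The kept sets represent $\mathcal A$. ∎

### (b) The lower bounds

We reduce from CNF-SAT with $\nu$ variables and clauses of unbounded width, adapting the gadgets of [1]. First replace each clause $l_1\lor\dots\lor l_d$ by the chain
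$$(l_1\lor y_1),\ (\neg y_1\lor l_2\lor y_2),\ \dots,\ (\neg y_{d-1}\lor l_d),$$
using fresh auxiliary variables. Each new clause has exactly one original literal.

Some vertices of our graph are *pins*. A *selector* has a centre pin $a$ and target pins $b_1,\dots,b_d$. It consists of a clique on $m_1,\dots,m_d$ and two further vertices, together with the edges $m_ia$ and $m_ib_i$.

A maximal forest containing $a$ has exactly two vertices of this clique, because the two further vertices have no neighbours outside it. It contains at most one $m_i$, and if it does, we say it *selects* $b_i$.

Each literal $l$ receives a set $\Pi(l)$ of pins. An auxiliary variable has its own selector, with private pins and two targets, one for each truth value. For its literals, $\Pi(l)$ consists of the centre and the target that makes $l$ true. The original variables are encoded in one of two ways.

- **For pathwidth.** Split them into groups of at most $g=\lceil\frac12\log_2\nu\rceil$ variables. Each group has a selector with its own centre. These selectors share $2^g$ targets, one for each assignment to a group. The set $\Pi(l)$ consists of the centre of the group of $l$ and the targets that make $l$ true.
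- **For clique-width.** Place them in a $\lceil\sqrt\nu\rceil\times\lceil\sqrt\nu\rceil$ array. Each variable has a two-target selector with private pins. For a literal $l$ in cell $(i,j)$, the set $\Pi(l)$ consists of all centres in row $i$ and all targets of the sign of $l$ in column $j$.

For each new clause, add a *test vertex* adjacent to the sets $\Pi(l)$ of its literals. Finally, give each pin an adjacent twin, and add $M$ vertices of degree two adjacent to the pin and its twin. Here $M$ exceeds the total number of pins, twins, clique vertices and tests. Let $k$ be $M$ times the number of pins, plus the number of vertices $m_i$, plus the number of tests.

If a minimal FVS contains a pin or its twin, it contains none of their $M$ common neighbours, so its size is below $k$. A minimal FVS of size at least $k$ therefore avoids all pins and twins and contains every test.

With the tests removed, two pins adjacent to a test are connected exactly when a selector selects a value that satisfies one of its literals. So a minimal FVS of size at least $k$ yields a satisfying assignment. Conversely, given a satisfying assignment, take all pins and twins and, in each selector, the appropriate $m_i$ and one of the two further vertices. This forest blocks all $k$ remaining vertices.

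In the first encoding, deleting the $O(\nu/\log\nu)$ pins of the original variables leaves stars, cliques of size $O(\sqrt\nu)$, and clause chains of constant pathwidth. This gives a path decomposition of width $w=\Theta(\nu/\log\nu)$.

In the second encoding, use one label per row and two per column. Build the selectors, and then the clause chains, with a constant number of further labels. This gives an expression with $w=\Theta(\sqrt\nu)$ labels.

Either algorithm in the statement would therefore solve CNF-SAT in time $O^*(2^{O(\nu)/s(w)})$. We finish with a standard argument (see [16]; [5] draws a similar conclusion for directed paths).

The $\kappa$-Clique problem on $N$ vertices is expressed by a CNF with $\kappa$ blocks of $\lceil\log_2N\rceil$ variables. For every two blocks, one clause forbids each pair of values that does not encode an edge. If $s(w)\ge\kappa$, the running time is polynomial in $N$. Otherwise $w$, and hence $N$, is bounded by a computable function of $\kappa$. Thus $\mathrm{FPT}=\mathrm{W}[1]$. ∎
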